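\documentclass[oribibl]{llncs}
\usepackage{amsmath,amsfonts,times}

\newcommand{\sw}{\mathrm{SW}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Efficiency-Revenue Trade-offs Beyond Two Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The welfare and revenue attainable by deterministic single-item auctions trace out a Pareto curve that may be non-convex and exponentially large. Diakonikolas, Papadimitriou, Pierrakos and Singer gave an FPTAS for this curve for two bidders. They conjectured that an FPTAS exists for any constant number of independent bidders, and that the curve is inapproximable when the number of bidders is part of the input. We settle both questions, in each case against the conjecture. The trade-off problem is {\em strongly} NP-hard for three bidders, even if their valuations are i.i.d.\ and regular, so it has no FPTAS unless P${}={}$NP. On the other hand, it has a PTAS for {\em any} number of independent bidders with arbitrary discrete distributions. The running time is polynomial in the number of bidders, and the guarantee is multiplicative in both objectives at every point of the curve.
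\end{abstract}

\section{Introduction}\label{sec:intro}

A seller with one item and independent bidders knows what to do if she has a single goal: Vickrey's auction~\cite{Vic} maximizes welfare, and Myerson's~\cite{Mye} maximizes revenue. If she cares about both and may toss coins, her task is still easy. Every weighted sum of the two objectives is maximized by a variant of Myerson's auction, and lotteries over these auctions give the entire trade-off~\cite{MS,LS}.

Without coins the problem becomes combinatorial. Diakonikolas, Papadimitriou, Pierrakos and Singer~\cite{DPPS} showed that, already for two bidders, the Pareto curve of deterministic auctions can be non-convex and of exponential size, and that meeting given welfare and revenue targets is weakly NP-hard. Their main algorithmic result is an FPTAS for two bidders. {\em How well can the curve be approximated for three or more independent bidders?} This is the main open problem of~\cite{DPPS}, and the subject of the present paper.

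The obvious approaches run into trouble. The two-bidder algorithm does not use independence, and for three correlated bidders even revenue maximization is APX-hard~\cite{PP}. Weighted sums miss the points below the convex hull. One could guess the few most important allocation decisions and optimize a weighted sum over the rest, but Myerson's pointwise optimization breaks down once some decisions are fixed. Finally, with $n$ bidders the auction we must compete with may have no polynomial-size description.

\subsection{Our results}

{\em We show that the trade-off problem is strongly NP-hard for three bidders, even with i.i.d.\ regular valuations (Theorem~\ref{thm:hard}).} Hence the FPTAS conjectured in~\cite{DPPS} does not exist unless P${}={}$NP. Independence makes the probabilities of the bid profiles a tensor of rank one, which seems to leave no room for a reduction. We observe that one {\em digit} of a rank-one tensor can hold any tensor of constant rank, and that constant rank is enough to describe a graph of bounded degree.

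{\em Our main result is a PTAS for any number of independent bidders (Theorem~\ref{thm:ptas}).} For fixed $\eps>0$, it computes in polynomial time a list of deterministic auctions such that every deterministic auction is matched by a listed one, up to a factor $1-\eps$ in both welfare and revenue. The number of bidders is part of the input, and we assume neither regularity nor a bounded range of values. This rules out constant-factor inapproximability for $n$ bidders, contrary to the second conjecture of~\cite{DPPS}. To our knowledge, no approximation scheme was known even for three bidders. The proof is structural: we show that every auction is approximately dominated by one assembled from two Myerson-type auctions and a constant number of constant-size {\em templates}.

Together with~\cite{DPPS}, this classifies the independent case, assuming P${}\ne{}$NP. There is an FPTAS for at most two bidders, and a PTAS but no FPTAS for three or more.

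\subsection{Related work}

The closest work is~\cite{DPPS}, from which we take the model and two ideas: writing both objectives as non-negative sums over single-bidder pricings, and proving hardness on instances where all relevant auctions have nearly the same sum of welfare and revenue. The view of a deterministic auction as a packing of axis-parallel segments underlies the hardness result of Papadimitriou and Pierrakos~\cite{PP}, who use correlation to place weight on the segments of their choice. Hardness of packing axis-parallel objects in three dimensions was studied by Chleb\'{\i}k and Chleb\'{\i}kov\'a~\cite{CC}. Discrete versions of Myerson's theorem appear in~\cite{Elk,GH}.

More recent work on the trade-off is structural rather than computational. Liu et al.~\cite{Liu} prove that for continuous regular priors deterministic auctions attain the whole randomized Pareto curve, and they separate deterministic Bayesian from deterministic dominant-strategy auctions for discrete priors. Babaioff et al.~\cite{BCCF} characterize the frontier between revenue and buyer surplus for classes of i.i.d.\ priors, allowing randomization. One step of our algorithm uses bids as a substitute for coins. This idea is known from the derandomization of prior-free auctions~\cite{AFG} and the purification of mechanisms with atomless types~\cite{CHLS}. It does not suffice here, because discrete bids may contain very little randomness.

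\section{Preliminaries}\label{sec:prelims}

\subsection{Bayesian Mechanism Design}

There is one item and $n$ bidders. Bidder $i$ has a type $a\in[h_i]$ with probability $f_i(a)>0$, independently of the others, and then values the item at $v_i^a$, where $0\le v_i^1<\dots<v_i^{h_i}$. All numbers are rational, and $|I|$ is the bit length of the instance. For a profile $u$ of the types of some set of bidders, $f(u)$ denotes its probability. Put
\[
q_i(t)=\sum_{a\ge t}f_i(a),\qquad
P_i(t)=\Big(\sum_{a\ge t}f_i(a)v_i^a,\;\; q_i(t)v_i^t\Big),
\]
with $q_i(h_i+1)=0$. Thus $P_i(t)$ is the welfare and revenue of offering the price $v_i^t$ to bidder $i$. Comparing vectors coordinate-wise, we have
\begin{equation}\label{eq:mono}
P_i(t')/q_i(t')\ \ge\ P_i(t)/q_i(t)\qquad\text{for } t\le t'\le h_i .
\end{equation}
The distribution is {\em regular} if the virtual value $v_i^a-(v_i^{a+1}-v_i^a)q_i(a+1)/f_i(a)$, read as $v_i^a$ for $a=h_i$, is non-decreasing in $a$.

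An {\em auction} always means a deterministic, ex-post incentive compatible and individually rational one. Given the other bids, such an auction faces each bidder with a threshold price (possibly infinite), and finite thresholds may be taken in her support without decreasing either objective; see~\cite{DPPS}. We use the following equivalent description. For a bidder $i$, a profile $u$ of the other bidders and $t\in[h_i]$, the {\em ray} $(i,u,t)$ consists of the profiles $(a,u)$ with $a\ge t$. On these profiles its {\em owner} $i$ wins and pays $v_i^t$. {\em An auction $M$ is a set of pairwise disjoint rays}, and
\[
\val(M):=(\sw(M),\rev(M))=\sum_{(i,u,t)\in M}f(u)P_i(t).
\]
We call $f(u)P_i(t)$ the value of the ray. Deleting rays from an auction leaves an auction.

\subsection{Multi-Objective Optimization}

The decision version of {\sc Bi-Criterion Auction} asks whether some auction has $\val(M)\ge(W_0,R_0)$. A list of auctions {\em $\eps$-covers} a class of auctions if for each $M$ in the class it contains an $M'$ with $\val(M')\ge(1-\eps)\val(M)$. An {\em $\eps$-Pareto set}~\cite{PY} is a list that $\eps$-covers all auctions. A PTAS computes one in time polynomial in $|I|$ for each fixed $\eps$, and an FPTAS does so in time polynomial in $|I|$ and $1/\eps$. An auction is output as a circuit computing the winner and the payment, together with its exact value.

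We need the following form of the known solution of the randomized problem~\cite{MS,LS,DY}. A proof is in Appendix~\ref{app:hull}.

\begin{lemma}\label{lem:hull}
Let $1/\eps$ be a positive even integer. In time $\poly(|I|,1/\eps)$ one can compute a list of auctions with the following property. For every convex combination $x$ of values of auctions, there are listed $A,A'$ and $\theta\in\{0,\eps,2\eps,\dots,1\}$ with $\theta\,\val(A)+(1-\theta)\val(A')\ge(1-3\eps)x$.
\end{lemma}

\section{The complexity of three bidders}\label{sec:hard}

\begin{theorem}\label{thm:hard}
For three bidders with i.i.d.\ regular valuations, {\sc Bi-Criterion Auction} is strongly NP-complete. Unless P${}={}$NP, there is no FPTAS for the Pareto curve of such instances, nor for any fixed number $n\ge3$ of independent regular bidders.
\end{theorem}

We go through an intermediate problem. For a finite ordered set $V$, define rays in the grid $V^3$ as above, and call a set of disjoint rays a {\em packing}. In {\sc Ray Packing} we are given positive integers $g(a)$, $a\in V$, with sum $D$, and integers $0\le\mu^-\le\mu^+\le D^3$. The cell $(a,b,c)$ has {\em mass} $g(a)g(b)g(c)$. The question is whether some packing covers a total mass in $[\mu^-,\mu^+]$.

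\subsection{Ray Packing is strongly NP-hard}

We reduce from {\sc Max Cut} in graphs of maximum degree three, which is NP-complete~\cite{Yan}. Let $G_0$ be such a graph, with $n_0$ vertices. Attach nine new leaves to each vertex. The resulting graph $G$ has maximum degree at most $12$. Let its vertex set be $[N]$, and let $V=\{0,1,\dots,N+1\}$. Each edge $xy$ of $G$ defines six full axis-parallel lines in $V^3$, the cyclic shifts of $(x,y,\cdot)$ and of $(y,x,\cdot)$. We call them {\em edge lines}.

\begin{lemma}\label{lem:lines}
The maximum number of pairwise disjoint edge lines is $27n_0+3\,\mathrm{maxcut}(G_0)$.
\end{lemma}

\begin{proof}
Extend a maximum cut of $G_0$ to a cut $(V_1,V_2)$ of $G$ that cuts all leaf edges. For each edge $xy$ with $x\in V_1$ and $y\in V_2$, take $(x,y,\cdot)$, $(\cdot,x,y)$ and $(y,\cdot,x)$. Two non-parallel chosen lines have their common fixed coordinate on opposite sides of the cut, so they are disjoint. This gives the lower bound.

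Now fix any family of disjoint edge lines. In the cyclic sequence
\[
(x,y,\cdot),\ (x,\cdot,y),\ (\cdot,x,y),\ (y,x,\cdot),\ (y,\cdot,x),\ (\cdot,y,x)
\]
consecutive lines meet. So an edge contributes at most three lines. If it contributes three, they are the shifts of $(x,y,\cdot)$ for one ordering of its ends, and we call $x$ a {\em source} and $y$ a {\em sink}.

Let $xy$ be any edge. If $y$ is a source, the family contains all shifts of some $(\cdot,y,y')$. If $x$ is a sink, it contains all shifts of some $(x,\cdot,x')$. In either case it contains no shift of $(x,y,\cdot)$. Hence no vertex is both a source and a sink, and an edge between two sources or two sinks contributes nothing. Suppose $k$ vertices of $G_0$ are neither sources nor sinks. The leaf edges contribute at most $27n_0-9k$ lines, and the edges of $G_0$ at these $k$ vertices at most $9k$. All other contributing edges join a source to a sink, so there are at most $\mathrm{maxcut}(G_0)$ of them. \qed
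\end{proof}

It is therefore NP-hard to decide whether there are $\tau$ disjoint edge lines, for a given $\tau$ with $1\le\tau=O(N)$. We next express this question by a tensor of constant rank.

\begin{lemma}\label{lem:rank}
For an absolute constant $r$, one can compute in polynomial time functions $\alpha_k,\beta_k,\gamma_k:V\to\mathbb Z$, $k\in[r]$, of magnitude $N^{O(1)}$, with the following property. Let $F(a,b,c)$ be the sum of $\sum_k\alpha_k(a')\beta_k(b')\gamma_k(c')$ over the six permutations $(a',b',c')$ of $(a,b,c)$. There are $\tau$ disjoint edge lines iff $F$ sums to $6\tau$ over the cells of some packing in $V^3$.
\end{lemma}

\begin{proof}
Let $\Pi(x,y)=\prod_{y'}(y-y')^2$, where $y'$ ranges over the neighbors of $x$ in $G$. For $x\in\{0,N+1\}$ the product is $1$. This non-negative integer vanishes iff $xy$ is an edge. Moreover $\Pi(x,y)=\sum_{j=0}^{24}c_j(x)y^j$ with integers $c_j(x)$ of magnitude $N^{O(1)}$. Hence
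\[
[a=0]+[b=0]+[c=0]-(|V|^3+3)\,\Pi(a,b)\Pi(b,c)\Pi(c,a)
\]
is a sum of $r=3+25^3$ products $\alpha_k(a)\beta_k(b)\gamma_k(c)$. With this choice, $F\le-6|V|^3$ at cells lying on no edge line. At a cell of an edge line, $F=6$ if one coordinate is $0$, and $F=0$ otherwise.

So $\tau$ disjoint edge lines form a packing of sum $6\tau$. Conversely, a packing of sum $6\tau>0$ covers only cells of edge lines, and exactly $\tau$ of these have a zero coordinate. Consider one, say $(0,x,y)$. A ray through it in the second or third direction would contain $(0,N+1,y)$ or $(0,x,N+1)$, and these lie on no edge line. Its ray is therefore the whole edge line $(\cdot,x,y)$. The $\tau$ cells give $\tau$ different, disjoint lines. \qed
\end{proof}

\begin{lemma}\label{lem:packing}
{\sc Ray Packing} is strongly NP-hard.
\end{lemma}

\begin{proof}
We hide $F$ in one digit of the masses. Put $\rho=r+1$, $L=4\rho^2$, $E=21L+\rho^2$, and for $a\in V$ define the polynomial
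\[
\hat g_a(\xi)=\sum_{k=1}^r\Big(\alpha_k(a)\,\xi^{L+k}+\beta_k(a)\,\xi^{4L+\rho k}+\gamma_k(a)\,\xi^{16L+\rho^2-k-\rho k}\Big).
\]
Add a new largest element $*$ with $\hat g_*=1$, and let $V_*=V\cup\{*\}$. Suppose that three exponents occurring in these polynomials sum to $E$. Their residues modulo $L$ sum to less than $L$, so their quotients, which lie in $\{0,1,4,16\}$, must be $1$, $4$ and $16$. Their indices $k,k',k''$ then satisfy $k+\rho k'=k''+\rho k''$, and so coincide. Thus the coefficient of $\xi^E$ in $\hat g_a\hat g_b\hat g_c$ is $F(a,b,c)$ on $V^3$, and is $0$ on the rest of $V_*^3$.

Let $\Gamma$ be $6\tau$ plus the sum of the absolute values of all coefficients of all these products. Put $X=10\Gamma$, $U=X^E$ and $Y=XU$. For $a\in V_*$ let $g(a)\in[1,Y]$ be congruent to $\hat g_a(X)$ modulo $Y$, so that $g(*)=1$. Let $J$ be least with $2^J>|V_*|^3Y^2$, and add {\em slack} elements $s_0,\dots,s_{J-1}$ below all of $V_*$, with $g(s_j)=2^jY$. Finally, let
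\[
\mu^\pm=6\tau U+(2^J-1)Y\pm U/10 .
\]
Then $0\le\mu^-\le\mu^+\le2D\le D^3$. Since $E$ is a constant, all numbers are $N^{O(1)}$.

Take any set of cells, with mass $\mu$, and let $d$ be the sum of $F$ over its cells in $V^3$. Cells with a slack coordinate have mass divisible by $Y$. Hence
\begin{equation}\label{eq:digit}
\mu\equiv dU+e\pmod Y\qquad\text{for some } |e|\le\Gamma X^{E-1}=U/10 .
\end{equation}
Suppose a packing has mass in $[\mu^-,\mu^+]$. Then $(d-6\tau)U+e'\equiv0\pmod Y$ for some $|e'|\le U/5$. As $|d-6\tau|\le\Gamma$, the left side is less than $Y$ in absolute value. So it is zero, and $d=6\tau$. The restriction of the packing to $V^3$ is a packing, and Lemma~\ref{lem:rank} gives $\tau$ disjoint edge lines.

Conversely, take $\tau$ disjoint edge lines and extend each by one cell into the layer $*$. They remain disjoint, and are rays of the enlarged grid. By~(\ref{eq:digit}) their mass is $6\tau U+e+zY$ for an integer $z$. Since $0<6\tau U+e<Y$ and the mass is at most $|V_*|^3Y^3$, we have $0\le z<2^J$. Each cell $(s_j,*,*)$ is uncovered, has mass $2^jY$, and is by itself a ray in the second direction. Adding these cells according to the binary expansion of $2^J-1-z$ brings the mass into $[\mu^-,\mu^+]$. \qed
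\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Membership in NP is clear, since a three-bidder auction has polynomially many rays. Given an instance of {\sc Ray Packing}, let $D_a=\sum_{a'\ge a}g(a')$ and $Q=13D^4$. Each bidder has a {\em low} type for each element $a$, with mass $g(a)$ and value $Q-2D_a$, and a {\em top} type with mass $Q$ and value $Q$. Probabilities are masses divided by $Q+D$. We multiply both objectives by $(Q+D)^3$ and work with masses. The virtual value of a low type $a$ is $-Q-2D_a-2(D_a-g(a))$, which increases with $a$, and that of the top type is $Q$. So the distribution is regular.

Call a profile {\em interior} if all its types are low, and {\em boundary} otherwise. Let $A^*$ be the total mass of the boundary profiles. The targets are
\[
W_0=Q(A^*+\mu^-)-6D^4,\qquad R_0=Q(A^*-\mu^+)-6D^4 .
\]

Consider a ray for which the other two bidders' types have mass product $m$. If it starts at the top type, its welfare and revenue are both $mQ^2$. If it starts at a low type $t$, they are
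\[
m\Big(Q^2+QD_t-2\sum_{a\ge t}g(a)D_a\Big)\qquad\text{and}\qquad m\big(Q^2-QD_t-2D_t^2\big).
\]
In that case its last profile has mass $mQ$, and the others have total mass $mD_t$. For an auction, let $A$ be the total mass of the last profiles of its rays, and $B$ that of all other covered profiles. Let $m^*$ be the sum of $m$ over the rays starting at low types. Then
\begin{equation}\label{eq:AB}
\sw=Q(A+B)-e_1,\quad \rev=Q(A-B)-e_2,\qquad 0\le e_1,e_2\le2D^2m^* .
\end{equation}

Given a packing of mass in $[\mu^-,\mu^+]$, extend each ray to the top type, and cover every remaining boundary profile by a one-profile ray. In this auction $A=A^*$, $B$ is the mass of the packing, and $m^*\le3D^2$. By~(\ref{eq:AB}) it meets both targets.

Conversely, suppose an auction meets both targets. Then
\[
2QA\ \ge\ W_0+R_0\ \ge\ 2QA^*-QD^3-12D^4\ >\ 2Q(A^*-Q).
\]
Last profiles are boundary profiles, and each boundary profile has mass at least $Q$. So every boundary profile is the last profile of a ray, and $A=A^*$. Removing the last profiles leaves a packing of the interior with mass $B$. By~(\ref{eq:AB}), $\mu^--6D^4/Q\le B\le\mu^++6D^4/Q$. As $B$ is an integer, it lies in $[\mu^-,\mu^+]$.

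This proves strong NP-hardness. The scaled objectives are integers not exceeding $Q(Q+D)^3$. If $1/\eps$ is larger than this polynomial bound, an $\eps$-Pareto set dominates every auction exactly, and so decides the instance. For $n>3$, add bidders whose value is always $0$. \qed

\section{A PTAS for $n$ bidders}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
There is a deterministic algorithm that, given $\eps>0$ and an instance $I$ with any number of independent bidders, computes an $\eps$-Pareto set for {\sc Bi-Criterion Auction} in time $|I|^{c(\eps)}$, where $c(\eps)=2^{\poly(1/\eps)}$.
\end{theorem}

The proof has four steps. We first reduce to auctions in which each ray has only a few bidders away from their most likely types (Section~\ref{ssec:sparse}). This lets us group the bidders into a constant number of blocks (Section~\ref{ssec:blocks}). The main step shows that each block needs only a constant number of distinct behaviors (Section~\ref{ssec:compress}). Auctions of this form are then found by enumeration and dynamic programming (Section~\ref{ssec:DP}).

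A Pareto point can be far below the optimal welfare and the optimal revenue at the same time, so errors must be measured against the auction being approximated. To {\em normalize at $M$} means to rescale the objectives so that $\val(M)=\one=(1,1)$. This is done only in the analysis. An objective that vanishes at $M$ needs no guarantee, and we replace it by a copy of the other; if both vanish, we replace $M$ by the empty auction. Property~(\ref{eq:mono}) is unaffected. For $x\in\R^2_+$ we call $|x|=x_1+x_2$ the {\em size} of $x$.

Throughout, $1/\eps\ge32$ is a power of two, and ``constant'' and ``polynomial'' refer to fixed $\eps$. When $B$ is a power of two, there is an explicit family of $\poly(n,B)$ maps $[n]\to[B]$ such that the values of a random member are uniform and pairwise independent~\cite{CW}. We call its members {\em hash functions}.

We use two lemmas on choosing representatives. Neither depends on the magnitudes of the vectors.

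\begin{lemma}\label{lem:dir}
Let $s$ be a positive integer. Every finite family in $\R^2_+$ has at most $s$ members, called {\em representatives}, such that each member $x$ has a representative $x'\ge x-(|x|/s)\one$.
\end{lemma}

\begin{proof}
Split $[0,1]$ into $s$ equal intervals and classify the non-zero members by the interval containing $x_1/|x|$. In each class take a member $x'$ of largest size. Then $x'\ge|x|\,x'/|x'|\ge x-(|x|/s)\one$. A zero vector may be represented by any member. \qed
\end{proof}

\begin{lemma}\label{lem:rep}
Let $a_j,b_j\in\R^d_+$ for $j$ in a finite set $J$, let $S=\sum_j\langle a_j,b_j\rangle$, and let $0<\delta<1$. There is a map $\sigma:J\to J$ with at most $2^{\poly(d,1/\delta)}$ distinct values such that, for every $k\in[d]$,
\[
\sum_j a_{jk}\,b_{\sigma(j)k}\ \ge\ \sum_j a_{jk}\,b_{jk}-\delta S .
\]
\end{lemma}

\begin{proof}
The case $S=0$ is trivial, so assume $S=1$. Let $\gamma=\delta/(2d+1)$, and call $c_j=\langle a_j,b_j\rangle$ the cost of $j$. Set $\sigma(j)=j$ for the at most $1/\gamma$ indices of cost above $\gamma$.

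Next do the following for $k=1,\dots,d$. Let $\beta_k=\max_jb_{jk}$ be attained at $j_k$. Let $L_k$ consist of the still unassigned $j$ with $b_{jk}\le\gamma\beta_k$ and $a_{jk}>0$. Sort $L_k$ by increasing $c_j/a_{jk}$, and let $Q_k$ be the shortest prefix holding at least a $\gamma$ fraction of $\sum_{j\in L_k}a_{jk}$. Set $\sigma=j_k$ on $Q_k$. Then
\begin{equation}\label{eq:pay}
\sum_{j\in Q_k}a_{jk}b_{\sigma(j)k}\ \ge\ \gamma\beta_k\sum_{j\in L_k}a_{jk}\ \ge\ \sum_{j\in L_k}a_{jk}b_{jk}.
\end{equation}
By the sorting, $Q_k$ without its last member has cost at most $\gamma$. So $Q_k$ has cost at most $2\gamma$.

Classify each remaining $j$ by recording, for every $k$, either that $b_{jk}\le\gamma\beta_k$ or else the integer $\lfloor\log_{1-\gamma}(b_{jk}/\beta_k)\rfloor$. There are at most $(2+\gamma^{-1}\ln\gamma^{-1})^d$ classes. Map each class to one of its members.

Fix $k$ and consider the terms of $\sum_ja_{jk}b_{jk}$. Those of cost above $\gamma$ are kept. Those in $Q_1\cup\dots\cup Q_d$ total at most $2d\gamma$. The remaining non-zero terms with $b_{jk}\le\gamma\beta_k$ lie in $L_k$, and are paid for by~(\ref{eq:pay}). Every other term keeps at least a $1-\gamma$ fraction of its value. The loss is at most $(2d+1)\gamma=\delta$. \qed
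\end{proof}

\subsection{Reduction to sparse auctions}\label{ssec:sparse}

Fix a most likely type $m_i$ for each bidder $i$. A profile $u$ {\em deviates} at $j$ if $u_j\ne m_j$. The ray $(i,u,t)$ {\em involves} its owner $i$ and the bidders at which $u$ deviates. Let $K=4/\eps^2$. An auction is {\em sparse} if each of its rays involves at most $K$ bidders. In Sections~\ref{ssec:blocks}--\ref{ssec:DP} we prove:

\begin{proposition}\label{prop:sparse}
A list of auctions that $14\eps$-covers the sparse auctions can be computed in time $|I|^{2^{\poly(1/\eps)}}$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm:ptas}, given Proposition~\ref{prop:sparse}]
For each hash function $[n]\to[1/\eps]$, let $Z$ be the preimage of $1$. The bidders of $Z$ will never win. Their profile $z$ will select an auction to be run on the other bidders.

Order the profiles of $Z$ by decreasing probability, breaking ties in favor of fewer deviations and then lexicographically. Call the first $1/\eps$ of them (or all, if there are fewer) {\em likely}. A profile with $k$ deviations is preceded by the $2^k-1$ profiles obtained by undoing some of them. So likely profiles have at most $\log_2(1/\eps)$ deviations, and can be found in polynomial time. Let $\pi$ be the total probability of the unlikely profiles.

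{\em The algorithm.} For the bidders outside $Z$, compute the list $\mathcal L$ of Proposition~\ref{prop:sparse} and the list $\mathcal L'$ of Lemma~\ref{lem:hull}. If $\pi=0$, output every assignment of members of $\mathcal L$ to the profiles $z$. If $\pi>0$, enumerate a likely profile $z^\circ$, an assignment of members of $\mathcal L$ to the other likely profiles, two auctions $A,A'\in\mathcal L'$, and $\theta\in\{0,\eps,\dots,1\}$. Let $z^*$ be the lexicographically first unlikely profile at which the cumulative probability of unlikely profiles reaches $\theta\pi$. Run $A$ on the unlikely profiles up to and including $z^*$. Run $A'$ on the other unlikely profiles and on $z^\circ$. Then $A$ is run with probability at least $\theta\pi$. Since $f(z^\circ)\ge f(z^*)$, $A'$ is run with probability at least $(1-\theta)\pi$.

The probability of a lexicographic prefix of a product distribution is computable in polynomial time. So $z^*$ can be found by binary search, and each output auction has a polynomial-size circuit and an efficiently computable value.

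{\em The guarantee.} Let $M$ be any auction and normalize at $M$. Choose the hash function at random. Delete the rays owned by bidders of $Z$. Of the others, delete those that involve more than $K$ bidders and whose profile on $Z$ is likely. Suppose a ray has $k\ge K$ deviating non-owners. The number of them in $Z$ has mean $\eps k$ and variance at most $\eps k$, and $\log_2(1/\eps)\le\eps k/2$. By Chebyshev's inequality, the second rule deletes the ray with probability at most $4/(\eps k)\le\eps$. So each ray is deleted with probability at most $2\eps$, and for some hash function the deleted value has size at most $4\eps$.

What remains has value $\sum_zf(z)\val(M_z)$, where each $M_z$ is an auction on the bidders outside $Z$, and $M_z$ is sparse if $z$ is likely. If $\pi>0$, there are $1/\eps$ likely profiles. One of them, $z^\circ$, has a term of size at most $2\eps$, which we also delete. The remaining value is at least $(1-6\eps)\one$. Each remaining likely term is matched within a factor $1-14\eps$ using $\mathcal L$. The unlikely terms sum to $\pi x$ for a convex combination $x$ of values of auctions, so by Lemma~\ref{lem:hull} some $A,A',\theta$ match their sum within a factor $1-3\eps$. Hence some output auction has value at least $(1-20\eps)\val(M)$. Rescaling $\eps$ finishes the proof. \qed
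\end{proof}

\subsection{From bidders to blocks}\label{ssec:blocks}

A {\em layout} consists of a set $H$ of at most $2K/\eps^2+1/\eps$ {\em core} bidders and a hash function $[n]\to[K^2/\eps]$. It partitions the bidders into $b=\poly(1/\eps)$ non-empty {\em blocks}: each core bidder is alone in her block, and the others are grouped by hash value. There are polynomially many layouts. A type $t$ of bidder $i$ is {\em admissible} if $i\in H$ or $t>m_i$. A ray $(i,u,t)$ {\em conforms} to the layout if $t$ is admissible and the ray involves at most one bidder of each block. An auction conforms if all its rays do.

\begin{lemma}\label{lem:layout}
For every sparse $M$ there are a layout and a conforming auction $M'$ with $\val(M')\ge(1-4\eps)\val(M)$.
\end{lemma}

\begin{proof}
Normalize at $M$. Let $c_i$ be the size of the total value of the rays involving $i$. Then $\sum_ic_i\le2K$, so $H_0=\{i:c_i>\eps^2\}$ has at most $2K/\eps^2$ members. Apply Lemma~\ref{lem:dir} with $s=1/\eps$ to the vectors $P_i(t)/f_i(m_i)$, indexed by the pairs $(i,t)$ with $i\notin H_0$ and $t\le m_i$. Let $H_1$ be the set of bidders of the representatives, and let $H=H_0\cup H_1$. Delete all rays involving a bidder of $H_1$. This loses size at most $\eps$, and no profile that is still covered deviates in $H_1$.

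Consider a remaining ray $(i,u,t)$ with $i\notin H_0$ and $t\le m_i$. It contains the profile $x=(m_i,u)$ and has value $f(x)P_i(t)/f_i(m_i)$. Let $(j,t')$ represent $(i,t)$. As $x_j=m_j\ge t'$, the ray $(j,x_{-j},t')$ also contains $x$. It involves equally many bidders and has value $f(x)P_j(t')/f_j(m_j)$. Replace every such ray in this way. The loss is at most $2\eps$ in each objective.

The result is an auction. Indeed, different replaced rays have different profiles $x$, and these lie in no unreplaced ray. Every other profile of a new ray deviates at exactly one bidder of $H_1$, namely $j$. So it lies in no unreplaced ray, and it determines $j$ and $x$.

All thresholds are now admissible. Normalize again, choose a random hash function, and delete the rays that involve two bidders of one block. Each ray is deleted with probability at most $\binom K2\eps/K^2\le\eps/2$, so some hash function loses size at most $\eps$. \qed
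\end{proof}

Fix a layout. We describe conforming rays block by block. A block has {\em elements} of two kinds. Each element is a set of profiles of the block, and has a weight $\omega\in\R^2_+$.
\begin{itemize}
\item A {\em state} is a single profile $u$ of the block with at most one deviation. Its weight is $f(u)\one$.
\item For a bidder $i$ of the block and an admissible $t$, the {\em offer} $(i,t)$ consists of the profiles in which $i$ has type at least $t$ and every other bidder $j$ of the block has type $m_j$. Its weight is $P_i(t)\prod_jf_j(m_j)$, the product being over those $j$.
\end{itemize}
An offer and a state count as distinct elements even if they are equal as sets. Conforming rays are exactly the products $e_1\times\dots\times e_b$ of elements, one per block, of which exactly one is an offer. The value of such a ray is the coordinate-wise product $\omega(e_1)\odot\dots\odot\omega(e_b)$. Two rays meet iff their elements meet in every block.

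The {\em elements of bidder $i$} are her offers and the states contained in them. She has one state for each admissible type. All other states are called {\em free}. Outside the core, every profile in an offer of $i$ deviates at $i$ and nowhere else in the block. Consequently, {\em elements of different bidders of a block never meet, and a free state meets no other element.}

\subsection{Compressing a block}\label{ssec:compress}

Fix a conforming auction $M$ and one block. The {\em link} of an element $e$ of this block is the set of $(b-1)$-tuples of elements of the other blocks that complete $e$ to a ray of $M$. The {\em link value} $y(e)\in\R^2_+$ is the sum, over these tuples, of the coordinate-wise product of their weights. Thus $\val(M)=\sum_e\omega(e)\odot y(e)$, and we call $\omega(e)\odot y(e)$ the {\em contribution} of $e$.

A {\em relinking} gives each element a new link, which is a union (possibly empty) of old links of elements of the same kind. View tuples as product sets, and call two links disjoint if no tuple of one meets a tuple of the other. A relinking yields an auction provided that the tuples within each link are pairwise disjoint, and that distinct elements that meet have disjoint links.

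\begin{lemma}\label{lem:compress}
Let $s\ge9$ be an integer and $\eta=1/s$. Some relinking of the block yields an auction $M'$ with $\val(M')\ge(1-9\eta)\val(M)$ in which the block has at most $C(s)=2^{\poly(s)}$ distinct links.
\end{lemma}

\begin{proof}
We relink in three stages, normalizing at the current auction before each. A composition of relinkings is a relinking. Call an offer {\em active} if its link is non-empty.

\smallskip\noindent{\em Stage 1: few active offers per bidder.}
We treat each bidder $i$ of the block separately. Let $c_i$ be the size of the total contribution of her elements, so that $\sum_ic_i\le2$. Let $\tau_0$ be her lowest admissible type. As long as $\tau_j\le h_i$, let $\tau_{j+1}\le h_i+1$ be least with $q_i(\tau_{j+1})<(1-\eta)q_i(\tau_j)$. {\em Band} $j$ consists of the types in $[\tau_j,\tau_{j+1})$, and has probability more than $\eta q_i(\tau_j)$. The {\em tail} is the union of the bands $j\ge2s^2$.

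Suppose the tail is non-empty. We first move the contribution of its states elsewhere. For $j<s^2$, the probability of the tail is at most $(1-\eta)^{s^2}q_i(\tau_j)\le\eta q_i(\tau_j)$. So each of the first $s^2$ bands is more likely than the whole tail. Among these bands, select the $s$ whose states make the contributions of least size. Together these have size at most $\eta c_i$. Apply Lemma~\ref{lem:dir} to the link values of the tail states. Assign a different selected band to each representative, and give all states of that band the link of the representative, in place of their own. Then give all tail states the empty link.

This yields an auction, since every offer that contains a lower state also contains the representative. Each representative's link is now carried by more weight than that of all the tail states it represents. So we lose at most $\eta c_i$ in each objective by discarding old links in the selected bands, and at most $\eta c_i$ through Lemma~\ref{lem:dir}.

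Next we move the links of the offers, taking unions when several arrive at the same offer. The offers of $i$ meet one another, so their links are pairwise disjoint, and they remain so.
\begin{itemize}
\item If $t$ is not in the tail, move the link of $(i,t)$ to $(i,t')$, where $t'$ is the highest type in the band of $t$. The new offer is a subset of the old one, so no conflict arises. As $q_i(t')\ge(1-\eta)q_i(t)$, (\ref{eq:mono}) gives $P_i(t')\ge(1-\eta)P_i(t)$.
\item Apply Lemma~\ref{lem:dir} to the weights of the offers $(i,t)$ with $t$ in the tail, and move the link of each to its representative. This may lower a threshold, but these offers contain only tail states, whose links are now empty.
\end{itemize}
The link value of an offer is a multiple of $\one$, so these moves together lose at most $\eta c_i$ in each objective. Each bidder now has at most $\kappa=2s^2+s$ active offers. The whole stage loses at most $3\eta\sum_ic_i\le6\eta$.

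\smallskip\noindent{\em Stage 2: few links per bidder.}
The {\em level} of a state of bidder $i$ is the number of active offers containing it. A state of level $j$ lies in exactly the $j$ active offers of $i$ with the lowest thresholds. Group the states by bidder and level, and let the free states form one more group. Within a group, any state can take the link of any other without conflict. In each group apply Lemma~\ref{lem:dir} to the link values, and give each state the link of its representative. Weights of states are multiples of $\one$, so this loses at most $2\eta$ in each objective.

\smallskip\noindent{\em Stage 3: few links in the block.}
Place the states and active offers of each bidder in {\em slots}. Her $j$-th lowest active offer goes in slot $j\in[\kappa]$. Her states of level $j$ that use the $l$-th representative of their group go in slot $(j,l)\in\{0,\dots,\kappa\}\times[s]$. Each slot has a single link, which we take to be empty if the slot is vacant.

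Distinct elements in the same slot never meet. For elements of one bidder in different slots, the slots alone determine whether they meet: two offers always do, two states never do, and offer slot $j$ meets state slot $(j',l)$ iff $j\le j'$. Elements of different bidders never meet. Hence for {\em any} map $\sigma$ from the bidders of the block to themselves, we obtain an auction if each bidder $i$ adopts, slot by slot, the links of $\sigma(i)$.

Let $d=2(\kappa+(\kappa+1)s)$. Let $a_i\in\R^d_+$ list the total weights of the slots of $i$, and let $b_i\in\R^d_+$ list their link values. Then $\sum_i\langle a_i,b_i\rangle\le2$. After the adoption, each objective equals the contribution of the free states plus the sum of $\sum_ia_{ik}b_{\sigma(i)k}$ over $d/2$ coordinates $k$. Choose $\sigma$ by Lemma~\ref{lem:rep} with $\delta=\eta/d$. Each objective loses at most $\eta$. Apart from the empty link and at most $s$ links of free states, only the links of $2^{\poly(s)}$ bidders remain, at most $d/2$ for each.

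The three stages retain a fraction $(1-6\eta)(1-2\eta)(1-\eta)\ge1-9\eta$. \qed
\end{proof}

\begin{corollary}\label{cor:compress}
There is $C=2^{\poly(1/\eps)}$ such that for every conforming $M$ some conforming $M'$ has $\val(M')\ge(1-9\eps)\val(M)$ and at most $C$ distinct links in every block.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:compress} to the blocks in turn, with $s=b/\eps$. It remains to check that relinking block $k$ does not increase the number of links in another block $k'$. Suppose that elements $e,e'$ of block $k'$ have equal links. Then every link of block $k$ is invariant under exchanging $e$ and $e'$, and so is every union of such links. Hence $e$ and $e'$ still have equal links afterwards. \qed
\end{proof}

\subsection{An algorithm for compressed auctions}\label{ssec:DP}

\begin{definition}
A {\em template} specifies, for each block $k$, a kind (state or offer) for each {\em label} in $[C]$ and a loopless graph $\Gamma_k$ on $[C]$. It also specifies a set $\mathcal T\subseteq[C]^b$ of tuples, each with exactly one offer label, such that any two distinct tuples have distinct, non-adjacent labels in some block. A {\em labeling} of block $k$ is a partial map from its elements to labels of the same kind, under which any two distinct labeled elements that meet receive labels adjacent in $\Gamma_k$.
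\end{definition}

For a labeling of block $k$, let $\Omega_k(\ell)\in\R^2_+$ be the total weight of the elements with label $\ell$.

\begin{lemma}\label{lem:template}
Given a template and a labeling of each block, the rays whose tuple of labels lies in $\mathcal T$ form an auction of value
\begin{equation}\label{eq:value}
\sum_{(\ell_1,\dots,\ell_b)\in\mathcal T}\Omega_1(\ell_1)\odot\dots\odot\Omega_b(\ell_b).
\end{equation}
Every conforming auction with at most $C$ distinct links per block arises in this way.
\end{lemma}

\begin{proof}
If two distinct such rays met, their labels would be equal or adjacent in every block, and adjacent in a block where the rays differ. The definition of a template excludes this. Formula~(\ref{eq:value}) follows by expanding the products.

Conversely, given $M$, label each element with a non-empty link by that link. A non-empty link determines the kind of its element. Distinct labeled elements that meet have disjoint links, and hence distinct labels. Let the edges of $\Gamma_k$ be the pairs of labels that arise in this way. Let $\mathcal T$ be the set of label tuples of the rays of $M$. Replacing one element of a ray of $M$ by another with the same link gives a ray of $M$. Doing so block by block shows that $M$ contains every ray whose label tuple is in $\mathcal T$. Finally, suppose two distinct tuples of $\mathcal T$ were equal or adjacent in every block. Choosing equal or meeting elements with these labels in each block would give two distinct rays of $M$ that meet. So we have a template. \qed
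\end{proof}

\begin{lemma}\label{lem:DP}
Given a template and a block $k$, one can compute in time $(|I|/\eps)^{\poly(C)}$ a list of labelings such that, for every labeling with weight vector $\Omega_k\in\R_+^{2C}$, some listed labeling has weight vector at least $(1-\eps/b)\Omega_k$.
\end{lemma}

\begin{proof}
No constraint relates the elements of different bidders, and each free state may be labeled independently. The offers of bidder $i$ meet one another, so each label is used on at most one of them. There are thus at most $(h_i+1)^C$ ways to label her offers. Once this is fixed, each of her states can independently stay unlabeled or take any state label adjacent to the labels of all labeled offers containing it.

The set of attainable weight vectors is therefore given by an explicit expression, built from single vectors by $m\le|I|^{O(C)}$ binary unions and Minkowski sums. We evaluate it with the usual trimming (cf.~\cite{PY}). After each operation, keep one vector, with its partial labeling, in each cell of the geometric grid of ratio $1-\eps/(bm)$, treating zero as a separate class in each coordinate. Non-zero coordinates lie between $2^{-\poly(|I|)}$ and $2^{\poly(|I|)}$, so the number of cells is within the stated bound. Each trimming loses at most a factor $1-\eps/(bm)$ in every coordinate, and there are $m$ trimmings. \qed
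\end{proof}

\begin{proof}[of Proposition~\ref{prop:sparse}]
Enumerate the $|I|^{\poly(1/\eps)}$ layouts and the $2^{2^{\poly(1/\eps)}}$ templates. For each, compute the lists of Lemma~\ref{lem:DP}, and output the auction of Lemma~\ref{lem:template} for every choice of one listed labeling per block. Each block has $O(|I|)$ elements, so the rays of these auctions can be listed explicitly. The total time is $|I|^{2^{\poly(1/\eps)}}$.

Let $M$ be sparse. By Lemma~\ref{lem:layout}, Corollary~\ref{cor:compress} and Lemma~\ref{lem:template}, some layout, template and labelings give value at least $(1-13\eps)\val(M)$. By~(\ref{eq:value}), passing to listed labelings retains a fraction $(1-\eps/b)^b\ge1-\eps$ of this. \qed
\end{proof}

\section{Open Questions}\label{sec:conclusions}

The exponent in Theorem~\ref{thm:ptas} grows quickly with $1/\eps$. Theorem~\ref{thm:hard} excludes a polynomial dependence on $1/\eps$, but is there a scheme with running time $g(\eps)\cdot\poly(|I|)$? The conjecture of~\cite{DPPS} that the exact problem for $n$ bidders is PSPACE-complete also remains open. Finally, our compression argument uses the fact that all conflicts between rays are pairwise. Does a PTAS exist when several identical units are for sale?

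\appendix

\section{Proof of Lemma~\ref{lem:hull}}\label{app:hull}

We first recall how ironing~\cite{Mye,Elk} maximizes $\rev+\lambda\,\sw$ for a rational $\lambda\ge0$. Let $\ell_i(t)=\langle(\lambda,1),P_i(t)\rangle$ and $\ell_i(h_i+1)=0$. Let $\psi_i(a)$ be the slope, between $q_i(a+1)$ and $q_i(a)$, of the upper concave envelope of the points $(q_i(t),\ell_i(t))$. Then $\psi_i$ is non-decreasing, and $\ell_i(t)\le\sum_{a\ge t}f_i(a)\psi_i(a)$, with equality if $t=1$ or $\psi_i(t-1)<\psi_i(t)$. Summing over rays, no auction has objective above $\mathbb E[\max(0,\max_i\psi_i)]$.

Let $A_\lambda$ give the item to the bidder with the largest positive $\psi_i$, if there is one, breaking ties by index. All its thresholds satisfy the equality condition, so it attains the bound. The probability $x_i(a)$ that type $a$ of bidder $i$ wins is a product over the other bidders. So $\val(A_\lambda)=\sum_{i,t}(x_i(t)-x_i(t-1))P_i(t)$, with $x_i(0)=0$, is computable in polynomial time.

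Choose an integer $\Delta$ of polynomial bit length such that the welfare and revenue of every auction are multiples of $1/\Delta$ and at most $\Delta$. All $\lambda\in(0,\Delta^{-2})$ have the same maximizers, which also maximize revenue. All $\lambda>\Delta^2$ have the same maximizers, which also maximize welfare. List $A_\lambda$ for every integer power $\lambda$ of $1+\eps$ in $[\Delta^{-2}/4,\,4\Delta^2]$. Then every non-negative linear combination of the objectives is maximized within a factor $1+\eps$ by a listed auction.

By the separation theorem, $x/(1+\eps)$ is therefore dominated by a point of the convex hull of the listed values. Moving this point upwards to the boundary of the hull, we may take it to be a convex combination of two listed values. Round the smaller of the two coefficients up to a multiple of $\eps$. The larger one is at least $1/2$ and drops by at most $\eps$. The resulting combination is at least $(1-2\eps)x/(1+\eps)\ge(1-3\eps)x$. \qed

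\end{document}
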